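\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Recovering risk preferences without a riskless asset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the demand for risky assets reveals an investor's von Neumann--Morgenstern utility. The classical results assume that a riskless asset is traded, or that utility is analytic at zero wealth. We settle the question for every market with finitely many states, with neither assumption and without differentiability. Two assets are always enough to identify the expected utility of each portfolio. They identify the utility of wealth if and only if certain explicit exponential sums have no common zero in a half-plane, which is the case as soon as the payoffs in one state are not proportional to those in any other. With a continuum of states both conclusions can fail, even for bounded payoffs. We also give results on unknown beliefs and on recovery from finite data.
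\end{abstract}
\maketitle

\section{Introduction}

Portfolio choices are a leading source of evidence on attitudes towards risk. To use them, an analyst has to pass from the demand for assets to a utility function over wealth. When markets are complete this is a matter of reading off first-order conditions. When they are incomplete, each first-order condition mixes marginal utilities from many states, and it is not clear that the mixture can be undone.

There are two classical answers. \citet{GLP78,GLP79} recover utility when it is analytic on the closed half-line, by computing its Taylor coefficients at zero wealth. This leaves out logarithmic utility and every other risk-averse utility with constant relative risk aversion. \citet{DP81} replace analyticity with the assumption that a riskless asset is traded. The curvature of indifference curves at riskless portfolios then reveals risk aversion at every level of wealth. But an asset that is riskless in terms of consumption often does not exist. To our knowledge, the general problem has remained unresolved: if all portfolios are risky, and utility is only known to be increasing and concave, when does demand determine it?

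We give a complete answer for markets with finitely many states. Theorem~\ref{thm:cardinal} says that two risk-averse investors with the same demand have the same expected utility function over portfolios, up to origin and scale. It needs two assets that are not multiples of each other, and no other assumption on payoffs. The number of states is arbitrary, and short sales may be forbidden. Theorem~\ref{thm:index} then gives a necessary and sufficient condition on the market for the utility of wealth to be identified. The condition can only fail if every state has a twin, in which all asset payoffs are scaled by a common factor.

The restriction to finitely many states is essential. Theorem~\ref{thm:continuum} exhibits a market with a continuum of states, bounded payoffs and no twins, in which two investors rank all portfolios alike although their expected utilities are not affinely related.

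We draw two further conclusions. If no two states are twins and marginal utility is unbounded at zero, then demand identifies the investor's beliefs along with her utility (Theorem~\ref{thm:beliefs}). And in any finite market in which utility is identified, every sequence of normalized utilities that fits more and more demand observations converges to the true one (Theorem~\ref{thm:finite}).

\medskip
\paragraph{Related literature.}
The closest papers are \citet{GLP78,GLP79} and \citet{DP81}. For finite markets, Theorem~\ref{thm:index} covers both analytic utilities and riskless assets as special cases. We do not generalize results for infinite state spaces; Theorem~\ref{thm:continuum} shows that some further assumption is needed there. \citet{Dybvig82} studies recovery from nominal gambles, where one random factor multiplies all payoffs. Oscillating utilities are a familiar source of non-uniqueness in such problems (see also \citealp{AZZ20}), and we claim no novelty for the easy half of Theorem~\ref{thm:index}, which constructs them. The new part is that nothing else can go wrong.

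\citet{Pol83} and \citet{KP17} study the identification of beliefs from asset demand. The latter work with a risk-free asset, but they allow for unknown payoffs and for demand that is observed only locally, which we do not. \citet{CHO14} and \citet{AZ26} treat inverse investment problems in complete markets.

\citet{MC77} gives conditions under which demand determines ordinal preferences, and Lemma~\ref{lem:demand} is a simple result of that kind. Recovery of preferences from finite data is studied by \citet{MC78}, \citet{CEL21} and \citet{KMP21}. \citet{CEL23} point out that identification of a utility does not imply its recovery, and prove recovery for monotone preferences over Anscombe--Aumann acts. The proof of Theorem~\ref{thm:finite} follows their scheme of extracting a limit of rationalizations and using monotonicity to identify it. They calibrate utility with constant acts, which are not available here.

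Our proofs use several known devices. Smoothing a functional equation by integration is standard \citep{Jarai05}. The independence of powers of linear forms, used in Lemma~\ref{lem:analytic}, is the classical tool for bounding the rank of a web \citep{BB38}. With three states, our basic equation is related to the addition formulas of \citet{BC90} and \citet{BP96}. The transform in the proof of Theorem~\ref{thm:index} comes from the theory of mean-periodic functions \citep{Kahane59}.

\section{The Question}

An investor with utility $u$ values a portfolio $x$ at $V_u(x)=\sum_s\pi_s u(R_s\cdot x)$, where $R_s$ lists the asset payoffs in state $s$. Her demand reveals, at most, how she ranks portfolios. So a second utility $v$ fits the same data whenever
\begin{equation}\label{eq:phi}
V_v=\phi\circ V_u
\end{equation}
for some strictly increasing function $\phi$. The problem has two parts. Must $\phi$ be affine? And if it is, must $v$ be an affine transformation of $u$?

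The first part is the hard one. The usual uniqueness arguments for expected utility vary the payoff in one state while holding the others fixed, or compare a risky prospect with a sure amount. With two risky assets and many states neither is possible. The attainable payoffs form a plane, and that plane contains no sure amount of money.

Our approach is to show that a nonlinear $\phi$ forces a great deal of regularity. Equation~\eqref{eq:phi} expresses marginal utility in one state through marginal utilities in the others. This makes marginal utilities smooth, then analytic. It then lets us continue them, one state at a time, to portfolios with negative payoffs, and shows that their only possible singularity at zero wealth is a pole. At that point we can compare expansions at zero, and the positivity of probabilities gives a contradiction.

\section{The Model}

\subsection{Basic definitions and notation}
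There is a finite set $S$ of states, with probabilities $\pi_s>0$. There are $m$ assets, and $R_s\in\R^m$ is their payoff vector in state $s$. The feasible portfolios form a nonempty open convex cone $K\subseteq\R^m$, with $R_s\cdot x>0$ for all $x\in K$ and $s\in S$. For example, $K$ may be the set of all portfolios with positive payoffs or, if these payoffs are positive, the set of strictly long portfolios. We assume throughout that the vectors $R_s$ are not all proportional; otherwise all portfolios would be multiples of a single one, as far as payoffs go. We call $(S,\pi,R,K)$ a \emph{finite market}.

A \emph{utility index} is a concave and strictly increasing function $u:(0,\infty)\to\R$. It need not be differentiable. For any function $u$ on $(0,\infty)$ we write
\[
V_u(x)=\sum_{s\in S}\pi_s\,u(R_s\cdot x),\qquad x\in K.
\]
If $u$ is an index, then along every ray in $K$ the function $V_u$ increases strictly and continuously from $u(0+)$ to $u(\infty)$. Two indices $u$ and $v$ are \emph{equivalent} if $V_u$ and $V_v$ represent the same ranking of $K$. In that case \eqref{eq:phi} holds for a continuous, strictly increasing $\phi$ on $(u(0+),u(\infty))$.

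\subsection{Demand and preferences}
A portfolio $x\in K$ is \emph{demanded} by $u$ at prices $p\in\R^m$ if $V_u(x)\geq V_u(y)$ for all $y\in K$ with $p\cdot y\leq p\cdot x$. By the Kuhn--Tucker theorem, this holds exactly when $p$ is a positive multiple of a supergradient of $V_u$ at $x$. In particular, every portfolio is demanded at some prices.

\begin{lemma}\label{lem:demand}
Two indices are equivalent if, for each $x\in K$, there are prices at which both demand $x$.
\end{lemma}

So two indices have the same demand if and only if they are equivalent. A market is \emph{identifying} if, for every strictly concave index $u$, each index equivalent to $u$ has the form $au+b$ with $a>0$.

\subsection{Expected utility is identified}
Our first main result answers the first part of the question.

\begin{theorem}\label{thm:cardinal}
In any finite market, if $u$ is a strictly concave index and $v$ is an index equivalent to $u$, then $V_v=aV_u+b$ on $K$ for some $a>0$ and $b\in\R$.
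\end{theorem}

The following example shows that the theorem depends on risk aversion, and on utility being the same in all states.

\begin{example}\label{ex:sharp}
Let three equally likely states have payoffs $(1,0)$, $(1,1)$ and $(0,1)$. Candido's identity
\[
\bigl(x_1^2+x_2^2+(x_1+x_2)^2\bigr)^2=2\bigl(x_1^4+x_2^4+(x_1+x_2)^4\bigr)
\]
shows that the convex utilities $t^2$ and $t^4$ rank portfolios alike, with a quadratic $\phi$.

Next let $u(t)=-e^{-t}$. Then $1-3V_u=(1+e^{-x_1})(1+e^{-x_2})$. So $V_u-\log(1-3V_u)$, a nonlinear increasing function of $V_u$, is the expected value of a state-dependent utility that is increasing and strictly concave in each state.
\end{example}

\subsection{The utility index}
Partition $S$ into classes $S_1,\dots,S_k$ of states with proportional payoff vectors. Thus $k\geq2$, and $R_s=Z_s\rho_j$ for $s\in S_j$, where $Z_s>0$ and the vectors $\rho_j$ are pairwise non-proportional. For complex $z$, let
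\[
M_j(z)=\sum_{s\in S_j}\pi_s Z_s^{\,z}.
\]
The zeros of $M_j$ do not depend on how $\rho_j$ is scaled, and $M_j$ is positive on the real line.

\begin{theorem}\label{thm:index}
\leavevmode
\begin{enumerate}
\item A finite market is identifying if and only if $M_1,\dots,M_k$ have no common zero with $\re z<1$.
\item In any finite market, if $u$ and $v$ are equivalent indices, $u$ is strictly concave, and both have finite slope at zero, then $v=au+b$ with $a>0$.
\end{enumerate}
\end{theorem}

If $Z_s$ is constant on $S_j$, then $M_j$ has no zeros at all. This happens in every class when there is a riskless asset. It also gives the following corollary, which covers almost every array of payoffs.

\begin{corollary}\label{cor:single}
A finite market is identifying if the payoff vector of some state is not proportional to that of any other state.
\end{corollary}

\begin{example}
Start from a market with no two proportional payoff vectors. Multiply all payoffs by an independent factor that equals $2$ with probability $\theta\in(0,1)$, and $1$ otherwise. Each $M_j$ is then a multiple of $1-\theta+\theta2^z$, whose zeros have real part $\log_2((1-\theta)/\theta)$. So the new market is identifying if and only if $\theta\leq1/3$.
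\end{example}

\subsection{Unknown beliefs}
So far the analyst knows the probabilities. Under an Inada condition she can infer them too.

\begin{theorem}\label{thm:beliefs}
Consider a finite market in which no two states have proportional payoff vectors. Let $u$ be a strictly concave index with $u'(0+)=\infty$, let $v$ be any index, and let $\pi'$ be a probability on $S$ with full support. If $\sum_s\pi'_s v(R_s\cdot x)$ and $V_u(x)$ represent the same ranking of $K$, then $\pi'=\pi$ and $v=au+b$ with $a>0$.
\end{theorem}

We do not know whether the Inada condition can be dropped.

\section{A continuum of states}

The definitions of $V_u$ and of equivalence extend to an arbitrary probability space of states. Theorem~\ref{thm:cardinal} and Corollary~\ref{cor:single} do not.

\begin{theorem}\label{thm:continuum}
There is a market with two assets, $K=\R^2_{++}$ and a continuum of states, with the following properties.
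\begin{enumerate}
\item The payoff of each portfolio in $K$ is bounded and bounded away from zero, and no two states have proportional payoff vectors.
\item The index $u(t)=-1/t$ is equivalent to a strictly concave index $v$, analytic on $(0,\infty)$, such that $V_v$ is not an affine function of $V_u$.
\end{enumerate}
\end{theorem}

\section{Recovery from finite data}

Suppose that the analyst sees a sequence of observations $(p^i,x^i)$, where $x^i$ is demanded by $u$ at prices $p^i$. An index \emph{rationalizes} the first $n$ observations if it demands $x^i$ at $p^i$ for each $i\leq n$. An index is \emph{normalized} if it takes the value $0$ at $1$ and the value $1$ at $2$.

\begin{theorem}\label{thm:finite}
In an identifying finite market, let $u$ be a normalized, strictly concave index, and suppose that $\{x^i\}$ is dense in $K$. If $u_n$ is any normalized index that rationalizes the first $n$ observations, then $u_n\to u$ uniformly on compact subsets of $(0,\infty)$.
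\end{theorem}

The analyst needs no prior bound on risk aversion, and may choose among rationalizations in any way.

\section{Proofs}

\subsection{Lemmas}
We begin with the relation between demand and preferences.

\begin{proof}[Proof of Lemma~\ref{lem:demand}]
Call the indices $u$ and $v$, and let $V_u(x)=V_u(y)$. For $\theta\in[0,1]$, let $c(\theta)$ be the positive multiple of $(1-\theta)x+\theta y$ with $V_u(c(\theta))=V_u(x)$. The curve $c$ is Lipschitz, because $V_u$ is locally Lipschitz and its slope along rays is locally bounded away from zero. So $V_v\circ c$ is Lipschitz too.

Take $\theta\in(0,1)$ at which $c$ and $V_v\circ c$ are differentiable. Let $p$ be prices at which both indices demand $c(\theta)$, scaled to be a supergradient of $V_v$. For every $\theta'$ we have $p\cdot c(\theta')\geq p\cdot c(\theta)$; otherwise a multiple of $c(\theta')$ would be affordable and strictly better for $u$. Hence $p\cdot c'(\theta)=0$, and
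\[
V_v(c(\theta'))-V_v(c(\theta))\leq p\cdot(c(\theta')-c(\theta))=o(|\theta'-\theta|).
\]
So $(V_v\circ c)'=0$ almost everywhere, and $V_v(x)=V_v(y)$. Thus $V_v$ is constant on each level set of $V_u$. A fixed ray meets all of these level sets, and both functions increase strictly along it. The lemma follows.
\end{proof}

The next lemma is a standard fact about ridge functions (see \citealp{Pinkus15}).

\begin{lemma}\label{lem:ridge}
Let $\rho_1,\dots,\rho_k\in\R^m$ be pairwise non-proportional, with $k\geq2$, and let $w_1,\dots,w_k$ be continuous. If $\sum_j w_j(\rho_j\cdot x)$ is constant on an open convex set $O$, then each $w_j$ is a polynomial on the interval $\rho_j\cdot O$.
\end{lemma}

\begin{proof}
Fix $j$. For $i\neq j$ choose $e_i$ with $\rho_i\cdot e_i=0\neq\rho_j\cdot e_i$. Differentiating once in each direction $e_i$, in the sense of distributions, gives $w_j^{(k-1)}=0$.
\end{proof}

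For the rest of this subsection we work in the plane, and allow utility to depend on the state. Let $\ell_1,\dots,\ell_k$, with $k\geq2$, be pairwise non-proportional linear forms on $\R^2$ that are positive on a nonempty open convex cone $K$. Let
\[
C=\{x:\ell_j(x)>0\text{ for all }j\}\supseteq K,\qquad [i,j]=\det(\ell_i,\ell_j).
\]
The forms lie in an open half-plane, so we can number them so that $[i,j]>0$ for $i<j$. Let $f_j$ and $g_j$ be indices, with each $f_j$ strictly concave, and let $F_j$ and $G_j$ be their right derivatives. Put
\[
V=\sum_j f_j\circ\ell_j,\qquad W=\sum_j g_j\circ\ell_j,
\]
and suppose that $W=\phi\circ V$ on $K$ for a strictly increasing $\phi$. The function $V$ is strictly concave, and it maps each ray of $K$ onto the same open interval $I$.

At almost every $x\in K$, each $f_j$ and $g_j$ is differentiable at $\ell_j(x)$. The gradients of $V$ and $W$ at $x$ are then normal to the same upper contour set, so they are parallel. That is,
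\begin{equation}\label{eq:E}
E(x):=\sum_{i,l}[i,l]\,F_i(\ell_i(x))\,G_l(\ell_l(x))=0
\end{equation}
almost everywhere on $K$. We say that a function on $(0,\infty)$ is \emph{meromorphic at zero} if, for small $t>0$, it is the sum of a convergent Laurent series with finitely many negative powers.

\begin{proposition}\label{prop:regular}
If $\phi$ is not affine on $I$, then all the functions $F_j$ and $G_j$ are analytic on $(0,\infty)$ and meromorphic at zero, and \eqref{eq:E} holds everywhere on $C$.
\end{proposition}

The proposition follows from Lemmas~\ref{lem:nowhere}--\ref{lem:pole}. In these four lemmas we assume that $\phi$ is not affine on $I$.

\begin{lemma}\label{lem:nowhere}
The function $\phi$ is not affine on any open subinterval of $I$.
\end{lemma}

\begin{proof}
Say that $x$ is \emph{$j$-critical} if it maximizes $V$ on $\{y\in K:\ell_j(y)=\ell_j(x)\}$. A level set of $V$ contains at most one $j$-critical point. Indeed, let $x$ and $x'$ be two such points. If $\ell_j(x)=\ell_j(x')$, then $x=x'$ by strict concavity. If $\ell_j(x)<\ell_j(x')$, then scaling $x$ up to the line through $x'$ raises $V$ above $V(x')$, which is impossible.

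Suppose that $\phi(z)=cz+d$ on an open interval $J$, which we take to be maximal. Since $J\neq I$, it has an endpoint $z_0\in I$. The level set $\{V=z_0\}$ is infinite, so it contains a point $x_0$ that is not $j$-critical for any $j$.

Let $w_j=g_j-cf_j$, so that $\sum_j w_j\circ\ell_j=d$ on the open set $\{V\in J\}$. Along the line $\ell_j=\ell_j(x_0)$, the function $V$ is strictly monotone near $x_0$. So this line meets $\{V\in J\}$, and by Lemma~\ref{lem:ridge} the function $w_j$ is a polynomial near $\ell_j(x_0)$. Therefore $\sum_j w_j\circ\ell_j$ is a polynomial on a ball around $x_0$. It equals $d$ on an open part of the ball, hence on all of it. So $\phi(z)=cz+d$ near $z_0$, contradicting the maximality of $J$.
\end{proof}

We now isolate one term in \eqref{eq:E}. Fix $j$, and choose linear coordinates $(t,y)$ with $\ell_j=t$. For $i\neq j$ write $\ell_i=a_it+b_iy$, where $b_i\neq0$. Define
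\[
P=\sum_{i\neq j}b_iF_i(\ell_i),\qquad Q=\sum_{i\neq j}b_iG_i(\ell_i),\qquad
N=\sum_{i,l\neq j}(a_ib_l-a_lb_i)F_i(\ell_i)G_l(\ell_l).
\]
None of these involves $F_j$ or $G_j$, and \eqref{eq:E} is the same as
\begin{equation}\label{eq:isolate}
P(t,y)\,G_j(t)-Q(t,y)\,F_j(t)=N(t,y).
\end{equation}
For each $t$, the functions $P(t,\cdot)$ and $Q(t,\cdot)$ are the almost-everywhere derivatives of $V(t,\cdot)$ and $W(t,\cdot)$. We claim that
\begin{equation}\label{eq:indep}
P(t,\cdot)\text{ and }Q(t,\cdot)\text{ are linearly independent on every segment }\{t\}\times Y\subset K.
\end{equation}
Here $Y$ is an open interval, and functions are identified when equal almost everywhere. Indeed, $V$ is not constant on the segment, so $P$ is not zero there. And $Q=cP$ would make $\phi$ affine on the image of the segment under $V$, contrary to Lemma~\ref{lem:nowhere}.

\begin{lemma}\label{lem:smooth}
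The functions $f_j$, $g_j$ and $\phi$ are infinitely differentiable.
\end{lemma}

\begin{proof}
Fix $j$ and $t_0>0$, and take a segment $\{t_0\}\times Y$ whose closure is a compact subset of $K$. By \eqref{eq:indep} there are smooth functions $\chi_1,\chi_2$, with compact support in $Y$, such that the matrix $A(t)$ with rows
\[
\Bigl(\int\chi_r(y)P(t,y)\,dy,\ -\int\chi_r(y)Q(t,y)\,dy\Bigr),\qquad r=1,2,
\]
is invertible at $t_0$. Substituting $\tau=a_it+b_iy$ in each term moves the dependence on $t$ into $\chi_r$, so $A$ is smooth. Integrating \eqref{eq:isolate}, we get
\begin{equation}\label{eq:average}
\begin{pmatrix}G_j(t)\\F_j(t)\end{pmatrix}
=A(t)^{-1}\begin{pmatrix}\int\chi_1(y)N(t,y)\,dy\\ \int\chi_2(y)N(t,y)\,dy\end{pmatrix}
\end{equation}
for almost every $t$ near $t_0$. The integrals on the right are linear combinations of functions
\[
T(t)=\int\chi(y)F(at+by)\,G(a't+b'y)\,dy,\qquad b,b'\neq0,
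\]
where $F$ is one of the $F_i$ and $G$ is one of the $G_l$.

A monotone function $F$ satisfies $\int|F(\tau+h)-F(\tau)|\,d\tau=O(|h|)$ on compact intervals. So $T$ is Lipschitz near $t_0$. By right-continuity, \eqref{eq:average} holds at every $t$ near $t_0$. As $j$ and $t_0$ were arbitrary, all the $F_j$ and $G_j$ are locally Lipschitz on $(0,\infty)$.

Suppose now that they all have locally bounded derivatives up to order $n\geq1$. Substituting $\tau=a't+b'y$ gives
\[
T(t)=\int\tilde\chi(t,\tau)F(\alpha t+\beta\tau)G(\tau)\,d\tau,
\]
with $\beta\neq0$ and $\tilde\chi$ smooth. So $T^{(n)}$ is a sum of integrals of the same form, with $F$ replaced by $F^{(r)}$ for $r\leq n$, and with other smooth weights. In each of them substitute $\sigma=\alpha t+\beta\tau$. Now $t$ appears only in the weight and in $G((\sigma-\alpha t)/\beta)$, and both are Lipschitz. Hence $T^{(n)}$ is Lipschitz. By \eqref{eq:average}, all the $F_j$ and $G_j$ have locally bounded derivatives of order $n+1$.

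By induction, $f_j$ and $g_j$ are smooth. So is $\phi$, because $V$ has a positive derivative along rays.
\end{proof}

We can now differentiate \eqref{eq:isolate} in $y$, and solve the two resulting equations. With $\Delta=QP_y-PQ_y$, we obtain
\begin{equation}\label{eq:solve}
\Delta\,F_j(t)=PN_y-NP_y,\qquad \Delta\,G_j(t)=QN_y-NQ_y.
\end{equation}
The function $\Delta$ does not vanish identically on any segment $\{t\}\times Y\subset K$. If it did, then $Q/P$ would be constant on a subsegment where $P\neq0$, contrary to \eqref{eq:indep}.

\begin{lemma}\label{lem:analytic}
The functions $F_j$ and $G_j$ are analytic on $(0,\infty)$, and \eqref{eq:E} holds on $C$.
\end{lemma}

\begin{proof}
Let $\partial_j$ be differentiation along a nonzero vector in the kernel of $\ell_j$. For $B\subseteq\{1,\dots,k\}$, let $\partial_B=\prod_{i\in B}\partial_i$. If $B$ is the whole set, then $\partial_BV=\partial_BW=0$. If $B$ omits only $j$, then
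\begin{equation}\label{eq:omit}
\partial_BV=\kappa_jf_j^{(k-1)}(\ell_j),\qquad \partial_BW=\kappa_jg_j^{(k-1)}(\ell_j)
\end{equation}
for a constant $\kappa_j\neq0$. Let
\[
O=\{x\in K:\ \phi''(V(x))\neq0\text{ and }\partial_jV(x)\neq0\text{ for all }j\}.
\]
This set is open and dense in $K$, by Lemma~\ref{lem:nowhere} and the strict concavity of $V$.

The chain rule gives
\[
0=\partial_1\cdots\partial_k(\phi\circ V)=\sum_{\mathcal B}\phi^{(|\mathcal B|)}(V)\prod_{B\in\mathcal B}\partial_BV,
\]
where $\mathcal B$ ranges over the partitions of $\{1,\dots,k\}$. The partition with one block contributes zero. For $k=2$ the equation reads $\phi''(V)\,\partial_1V\,\partial_2V=0$, which fails on $O$. So $k\geq3$. Separate the partition into singletons, and the $k$ partitions with a block of size $k-1$. This yields
\begin{equation}\label{eq:top}
c_0\,\phi^{(k)}(V)+\sum_jc_j\,f_j^{(k-1)}(\ell_j)=\Lambda,
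\end{equation}
where
\[
c_0=\prod_j\partial_jV,\qquad c_j=\kappa_j\,\phi''(V)\,\partial_jV,
\]
and $\Lambda$ is a polynomial in the $\phi^{(r)}(V)$ with $r\leq k-1$ and the $f_j^{(r)}(\ell_j)$ with $r\leq k-2$. None of $c_0,\dots,c_k$ vanishes on $O$.

Let $\Xi(x)$ be the vector that lists $\phi^{(r)}(V(x))$ for $0\leq r\leq2k-1$, and $f_j^{(r)}(\ell_j(x))$ for $0\leq r\leq2k-2$ and all $j$. Differentiate \eqref{eq:top} $k$ times in a fixed direction $h$. Since $k\geq3$, the result is
\begin{equation}\label{eq:system}
c_0\,(\nabla V\cdot h)^k\,\phi^{(2k)}(V)+\sum_jc_j\,\ell_j(h)^k\,f_j^{(2k-1)}(\ell_j)=\Lambda_h(\Xi),
\end{equation}
where $\Lambda_h$ is a polynomial. The coefficients on the left are also polynomials in $\Xi$.

Fix $x\in O$. The $k+1$ linear forms $\nabla V(x),\ell_1,\dots,\ell_k$ are pairwise non-proportional, so their $k$th powers are linearly independent (a Vandermonde determinant). A binary form of degree $k$ is determined by its values in $k+1$ distinct directions. So if we write \eqref{eq:system} for $k+1$ distinct directions $h$, we get a linear system that is invertible at $x$. Near $x$, therefore, $\phi^{(2k)}(V)$ and the $f_j^{(2k-1)}(\ell_j)$ are analytic functions of $\Xi$.

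It follows that $\lambda\mapsto\Xi(\lambda x)$ solves an autonomous system of ordinary differential equations with an analytic right-hand side, for $\lambda$ near $1$. So it is analytic there. In particular, $f_j$ is analytic near $\ell_j(x)$. Also $V(\lambda x)$ and $\phi(V(\lambda x))$ are analytic in $\lambda$, and the former has a positive derivative, so $\phi$ is analytic near $V(x)$. Then $W$ is analytic near $x$, and \eqref{eq:omit} shows that $g_j$ is analytic near $\ell_j(x)$. Thus $F_j$ and $G_j$ are analytic on $\ell_j(O)$, an open dense subset of $(0,\infty)$.

Now fix $j$ and any $t_0>0$. Among the $y$ with $(t_0,y)\in K$, those with $\ell_i(t_0,y)\in\ell_i(O)$ for all $i\neq j$ form an open dense set. Choose one with $\Delta(t_0,y)\neq0$. Then \eqref{eq:solve} shows that $F_j$ and $G_j$ are analytic near $t_0$.

Finally, $E$ is analytic on the convex set $C$ and vanishes on $K$. So it vanishes on $C$.
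\end{proof}

\begin{lemma}\label{lem:pole}
The functions $F_j$ and $G_j$ are meromorphic at zero.
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose that the claim holds for all $i<j$, which is vacuous for $j=1$. For some $\delta>0$, the Laurent series then extend these $F_i$ and $G_i$ to $(-\delta,\infty)$, where they are analytic except for a possible pole at $0$. The set
\[
\Omega=\{x:\ \ell_i(x)>-\delta\text{ for }i<j,\ \ \ell_i(x)>0\text{ for }i\geq j\}
\]
is open and convex, and it contains $C$. After multiplication by a high power of $\prod_{i<j}\ell_i$, both $E$ and $\Delta$ are analytic on $\Omega$. The first vanishes on $C$ and the second does not. So, off the lines $\ell_i=0$, equations \eqref{eq:isolate} and \eqref{eq:solve} hold on $\Omega$, and $\Delta$ vanishes on no open subset of $\Omega$.

There is a vector $e$ with $\ell_i(e)=[j,i]$ for all $i$. Let $x_0=(0,y_0)$ be a small positive multiple of $e$. By the numbering of the forms,
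\[
-\delta<\ell_i(x_0)<0\ \text{ for }i<j,\qquad \ell_j(x_0)=0,\qquad \ell_i(x_0)>0\ \text{ for }i>j.
\]
So $P$, $Q$, $N$ and $\Delta$ are analytic on a small square centered at $x_0$, and the half of this square with $t>0$ lies in $\Omega$. Choose $y_1$ such that $\Delta(\cdot,y_1)$ is not identically zero on the square. By \eqref{eq:solve} at $y=y_1$, for small $t>0$ both $F_j(t)$ and $G_j(t)$ are quotients of functions that are analytic at $t=0$.
\end{proof}

This proves Proposition~\ref{prop:regular}. The last lemma concerns only the forms $\ell_j$, which we identify with vectors.

\begin{lemma}\label{lem:powers}
Let $\nu\neq\nu'$ be integers with $\min(\nu,\nu')\leq1$, and let $c_j,d_j>0$. Then the vectors
\[
\omega(x)=\sum_jc_j\,\ell_j(x)^{\nu-1}\ell_j\qquad\text{and}\qquad\omega'(x)=\sum_jd_j\,\ell_j(x)^{\nu'-1}\ell_j
\]
fail to be parallel at some $x\in C$.
\end{lemma}

\begin{proof}
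By symmetry, assume that $\nu<\nu'$. Suppose first that $\nu\leq0$. Let $x\in C$ approach a boundary point at which $\ell_1=0$ and $\ell_j>0$ for $j>1$. Then
\[
\det(\omega,\omega')=c_1\ell_1^{\nu-1}\sum_{j>1}[1,j]\,d_j\,\ell_j^{\nu'-1}+O(\ell_1^{\nu'-1})+O(1).
\]
The sum has a positive limit, and $\nu-1<\min(\nu'-1,0)$. So the determinant tends to infinity.

If $\nu=1$, then $\omega$ is a nonzero constant vector, and $\omega'$ is the gradient of $\sum_jd_j\ell_j^{\nu'}/\nu'$. This function is strictly convex on $C$, since $\nu'\geq2$. So it is not constant on a segment orthogonal to $\omega$, as it would be if the two vectors were always parallel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cardinal}}
Take $x\in K$, and choose $h$ such that the ratios $(R_s\cdot h)/(R_s\cdot x)$ are not all equal. Restricting portfolios to the plane spanned by $x$ and $h$ gives a finite market with two assets. It contains a ray of $K$, so the range of $V_u$, and with it the function $\phi$ in \eqref{eq:phi}, is unchanged. We may therefore assume that $m=2$.

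For a function $w$ on $(0,\infty)$, write
\[
w_j(t)=\sum_{s\in S_j}\pi_s\,w(Z_st).
\]
In any finite market, and for all $i$ and $j$,
\begin{equation}\label{eq:commute}
\sum_{s\in S_i}\pi_s\,w_j(Z_st)=\sum_{s\in S_j}\pi_s\,w_i(Z_st),
\end{equation}
because both sides equal the same double sum. This identity is how we use the fact that utility does not depend on the state.

Put $\ell_j(x)=\rho_j\cdot x$, $f_j=u_j$ and $g_j=v_j$. We are then in the setting of Proposition~\ref{prop:regular}, with $V=V_u$ and $W=V_v$. Suppose, towards a contradiction, that $\phi$ is not affine. By the proposition, $F_j(t)=\sum_nF_{j,n}t^{n-1}$ for small $t>0$, where $n$ ranges over a set of integers that is bounded below. Differentiating \eqref{eq:commute} for $w=u$ and comparing coefficients gives $M_i(n)F_{j,n}=M_j(n)F_{i,n}$. Since $M_j(n)>0$, there are numbers $\alpha_n$, not depending on $j$, such that
\[
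F_j(t)=\sum_n\alpha_nM_j(n)t^{n-1}.
\]
In the same way, $G_j(t)=\sum_n\beta_nM_j(n)t^{n-1}$.

Let $\nu$ be the least $n$ with $\alpha_n\neq0$. Since $F_j$ is positive and nonincreasing, $\nu\leq1$. Set $c=\beta_\nu/\alpha_\nu$ and $\gamma_n=\beta_n-c\alpha_n$, so that $\gamma_\nu=0$. If all the $\gamma_n$ vanish, then $G_j=cF_j$ near zero, and by analyticity on all of $(0,\infty)$. Then $\phi$ is affine, contrary to our assumption. So there is a least $\nu'$ with $\gamma_{\nu'}\neq0$, and $\nu'\neq\nu$.

Let $\omega_n(x)=\sum_jM_j(n)\,\ell_j(x)^{n-1}\ell_j$. For $x\in C$ and small $\lambda>0$,
\[
\nabla V(\lambda x)=\sum_n\alpha_n\lambda^{n-1}\omega_n(x),\qquad
\nabla(W-cV)(\lambda x)=\sum_n\gamma_n\lambda^{n-1}\omega_n(x).
\]
These two vectors are parallel, by \eqref{eq:E}. The coefficient of $\lambda^{\nu+\nu'-2}$ in their determinant is $\alpha_\nu\gamma_{\nu'}\det(\omega_\nu(x),\omega_{\nu'}(x))$. So $\omega_\nu$ and $\omega_{\nu'}$ are parallel throughout $C$, which contradicts Lemma~\ref{lem:powers}. Hence $\phi$ is affine, and its slope is positive because it is strictly increasing. \qed

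\subsection{Proof of Theorem~\ref{thm:index}}
Suppose first that $z=\alpha+i\eta$ is a common zero of the $M_j$, with $\alpha<1$. Then $\eta\neq0$. Let $u$ satisfy $u'(t)=t^{\alpha-1}$, and let $v(t)=u(t)+\ep\re t^z$. We have
\[
v'(t)=t^{\alpha-1}\bigl(1+\ep\re(zt^{i\eta})\bigr),\qquad
v''(t)=t^{\alpha-2}\bigl(\alpha-1+\ep\re(z(z-1)t^{i\eta})\bigr).
\]
So for small $\ep>0$ both $u$ and $v$ are strictly concave indices, and $v'/u'$ is not constant. But
\[
V_v(x)-V_u(x)=\ep\re\sum_jM_j(z)(\rho_j\cdot x)^z=0.
\]
Hence the market is not identifying.

For the remaining claims, let $u$ be a strictly concave index and let $v$ be equivalent to it. By Theorem~\ref{thm:cardinal}, $V_w=0$ on $K$ for some $w=v-au-b$ with $a>0$. Assume either that the $M_j$ have no common zero with $\re z<1$, or that $u$ and $v$ have finite slope at zero. We show that $w=0$.

Since $\sum_jw_j(\rho_j\cdot x)=0$ on $K$, Lemma~\ref{lem:ridge} shows that each $w_j$ is a polynomial on $(0,\infty)$. Comparing coefficients in \eqref{eq:commute} gives $w_j(t)=\sum_n\gamma_nM_j(n)t^n$, for numbers $\gamma_n$ that do not depend on $j$. Then, for $x\in K$ and all $\lambda>0$,
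\[
0=V_w(\lambda x)=\sum_n\gamma_n\lambda^n\sum_s\pi_s(R_s\cdot x)^n.
\]
The inner sums are positive, so all the $\gamma_n$ vanish. Thus
\begin{equation}\label{eq:null}
\sum_{s\in S_j}\pi_s\,w(Z_st)=0\qquad\text{for all $j$ and all $t>0$.}
\end{equation}

Since $u$ and $v$ are concave and increasing, $w(t)/t$ has a finite limit as $t\to\infty$. By \eqref{eq:null} the limit is zero. So
\[
H(z)=\int_1^\infty w(t)\,t^{-z-1}\,dt
\]
is holomorphic for $\re z>1$ and bounded for $\re z\geq2$. Moreover, $(\re z-1)H(z)\to0$ as $\re z\downarrow1$. Multiply \eqref{eq:null} by $t^{-z-1}$ and integrate over $t\geq1$. This gives
\[
M_j(z)H(z)=B_j(z):=\sum_{s\in S_j}\pi_s\int_1^{Z_s}w(t)\,(Z_s/t)^z\,\frac{dt}{t}.
\]
The functions $B_j$ are entire. So $H$ extends meromorphically to the complex plane, and any pole is a common zero of the $M_j$. By the properties just noted, there is no pole with $\re z\geq1$.

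Under the first assumption there is no pole with $\re z<1$ either. Under the second, $w(t)=w(0+)+O(t)$ as $t\to0$, and $w(0+)=0$ by \eqref{eq:null}. Then $H_0(z)=\int_0^1w(t)t^{-z-1}dt$ is holomorphic for $\re z<1$. Integrating \eqref{eq:null} over $t\leq1$ gives $M_1H_0=-B_1$, so $H=-H_0$ on that half-plane. In both cases $H$ is entire.

Next we show that $H$ is bounded. Scale $\rho_1$ so that $\min_{s\in S_1}Z_s=1$. Then $B_1$ is bounded on $\{\re z\leq2\}$, and $M_1(z)$ tends uniformly to a positive constant as $\re z\to-\infty$. So $H$ is bounded on $\{\re z\leq-\sigma\}$ for some $\sigma>0$. By Dirichlet's theorem on simultaneous approximation, there are $T_n\to\infty$ with $Z_s^{iT_n}\to1$ for all $s\in S_1$. Then $M_1(\xi\pm iT_n)\to M_1(\xi)>0$, uniformly for $\xi\in[-\sigma,2]$. So, for large $n$, the function $H$ is uniformly bounded on the boundaries of the rectangles $[-\sigma,2]\times[-T_n,T_n]$. By the maximum principle, it is bounded on the strip.

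By Liouville's theorem $H$ is constant, and the constant is zero because $H(z)\to0$ as $z\to+\infty$. Uniqueness of the Laplace transform gives $w=0$ on $[1,\infty)$. The same argument applies to $t\mapsto w(\lambda t)$ for every $\lambda>0$. So $w=0$. \qed

\subsection{Proof of Theorem~\ref{thm:beliefs}}
By Corollary~\ref{cor:single}, it is enough to prove that $\pi'=\pi$. Take $x\in K$. The vectors $R_s/(R_s\cdot x)$ are distinct, so there is an $h$ for which the ratios $(R_s\cdot h)/(R_s\cdot x)$ are distinct. Restrict portfolios to the plane spanned by $x$ and $h$, and let $\ell_s$ be the payoff in state $s$. We are in the setting of Proposition~\ref{prop:regular}, with $f_s=\pi_su$ and $g_s=\pi'_sv$.

Suppose that $\phi$ is affine, with slope $c>0$. By Lemma~\ref{lem:ridge}, $v-c(\pi_s/\pi'_s)u$ is a polynomial for every $s$. If $\pi'\neq\pi$, then two of the ratios $\pi_s/\pi'_s$ differ, and subtraction shows that $u$ is a polynomial. This contradicts $u'(0+)=\infty$.

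Suppose instead that $\phi$ is not affine. Then $u'$ and $v'$ are meromorphic at zero. Let their leading terms be multiples of $t^{\nu-1}$ and $t^{\nu'-1}$. The Inada condition gives $\nu\leq0$. The lowest-order term of \eqref{eq:E} along rays shows that
\[
\omega=\sum_s\pi_s\,\ell_s(x)^{\nu-1}\ell_s\qquad\text{and}\qquad\omega'=\sum_s\pi'_s\,\ell_s(x)^{\nu'-1}\ell_s
\]
are parallel on $C$. By Lemma~\ref{lem:powers}, $\nu'=\nu$.

Let $L=\omega\cdot x=\sum_s\pi_s\ell_s(x)^\nu$ and $L'=\omega'\cdot x$, so that $\omega/L=\omega'/L'$. If $\nu=0$, then $L=L'=1$. If $\nu<0$, then $\omega/L=\nu^{-1}\nabla\log L$, and likewise for $L'$, so $L'/L$ is constant. In both cases $\omega'=c\,\omega$ for a constant $c$. This is an identity between rational functions, and comparing their poles along $\ell_s=0$ gives $\pi'_s=c\pi_s$ for every $s$. Hence $\pi'=\pi$. \qed

\subsection{Proof of Theorem~\ref{thm:continuum}}
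The states are the numbers $\tau\in(0,\infty)$. Let $\mu$ be the law of the absolute value of a standard Cauchy variable $\xi$, and let $R^\circ_\tau=(1+\tau^2,\,1+\tau^{-2})$. Let $D(\tau)\geq1$ be the largest power of $2$ that does not exceed the sum of the coordinates of $R^\circ_\tau$. The payoffs and probabilities in our market are
\[
R_\tau=R^\circ_\tau/D(\tau),\qquad \pi(d\tau)=\kappa\,\mu(d\tau)/D(\tau),
\]
where $\kappa$ is a normalizing constant. The coordinates of $R_\tau$ are positive, their sum lies in $[1,2)$, and their ratio is $\tau^2$. This proves the first statement.

For $a,b>0$, the variable $a\xi-b/\xi$ has the same law as $(a+b)\xi$; see \citet{PW67}. To verify this, note that for $\lambda>0$ the function $\exp(i\lambda(az-b/z))$ is bounded and holomorphic in the upper half-plane. By the Poisson formula, its expectation at $z=\xi$ is its value at $z=i$, which is $e^{-\lambda(a+b)}$.

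Now write $x=(a^2,b^2)$, and let $\Gamma(x)=(a+b)^2$. Then
\[
R^\circ_\tau\cdot x=(a+b)^2+(a\tau-b/\tau)^2.
\]
So under $\mu$, the variable $R^\circ_\tau\cdot x$ has the same law as $\Gamma(x)(1+\tau^2)$.

Let $w$ be any index with $w(2t)=w(t)/2$ for all $t$. Then $w(R_\tau\cdot x)=D(\tau)\,w(R^\circ_\tau\cdot x)$, and therefore
\[
V_w(x)=\kappa\int w\bigl(\Gamma(x)(1+\tau^2)\bigr)\,\mu(d\tau).
\]
This is a finite and strictly increasing function of $\Gamma(x)$. So all such indices are equivalent.

One of them is $u(t)=-1/t$. Choose $\eta>0$ with $2^{i\eta}=1$. For small $\ep>0$, another one is $v(t)=-(1+\ep\re t^{i\eta})/t$, which is strictly concave and analytic. Put $J(\eta)=\int(1+\tau^2)^{-1+i\eta}\mu(d\tau)$. This is a positive multiple of the beta function $\mathrm B(\frac12,\frac32-i\eta)$, so it is not zero. We have
\[
V_u=-\frac{\kappa J(0)}{\Gamma},\qquad \frac{V_v}{V_u}=1+\ep\re\Bigl(\frac{J(\eta)}{J(0)}\,\Gamma^{i\eta}\Bigr).
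\]
If $V_v$ were an affine function of $V_u$, then letting $\Gamma\to\infty$ would show that its intercept is zero. The ratio would then be constant, and it is not. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}
Merge any states that have identical payoff vectors, and let $\sigma_n$ be the right derivative of $u_n$. We first show that the data prevent the slopes of $u_n$ from degenerating. Specifically, for every $t>0$ there are $t_1<t<t_2$ and a constant $\Lambda$ such that
\begin{equation}\label{eq:slopes}
\sigma_n(t_1)\leq\Lambda\,\sigma_n(t_2)\qquad\text{for all large }n.
\end{equation}

Take a portfolio whose payoffs are all distinct, and scale it so that $t$ lies strictly between the lowest payoff and the second lowest. Thus, for some state $s$, the open convex set
\[
O=\{x\in K:\ R_s\cdot x<t<R_r\cdot x\text{ for all }r\neq s\}
\]
is nonempty. Suppose that $p^i$ were proportional to $R_s$ for every observed $x^i\in O$. Then each such $x^i$ would maximize $V_u$ among portfolios with the same payoff in state $s$. By density and continuity, so would every $x\in O$. Then $V_u$ would be constant on a segment in $O$ with direction $h$, where $R_s\cdot h=0$ and $R_r\cdot h\neq0$ for some $r$. This contradicts the strict concavity of $u$.

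So there is an observation with $x^i\in O$ and $p^i$ not proportional to $R_s$. Choose a small $h$ with $p^i\cdot h=0$, $R_s\cdot h>0$ and $y=x^i+h\in O$. Choose $t_1<t<t_2$ so that both $x^i$ and $y$ pay less than $t_1$ in state $s$, and more than $t_2$ in all other states. For $n\geq i$, concavity and monotonicity give
\[
0\geq V_{u_n}(y)-V_{u_n}(x^i)\geq\pi_s\,\sigma_n(t_1)\,R_s\cdot h-\sigma_n(t_2)\max_r|R_r\cdot h|.
\]
This proves \eqref{eq:slopes}.

The normalization gives $\sigma_n(2)\leq1\leq\sigma_n(1)$. Cover any compact interval containing $[1,2]$ by finitely many of the intervals $(t_1,t_2)$. It follows that, on this interval, the $\sigma_n$ are eventually bounded above and bounded away from zero, uniformly in $n$. By the Arzel\`a--Ascoli theorem, every subsequence of $(u_n)$ has a further subsequence that converges, uniformly on compact sets, to a normalized index $v$. It remains to show that $v=u$.

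Weak inequalities pass to the limit, so $v$ demands $x^i$ at $p^i$ for every $i$. Given $x\in K$, take observed portfolios that converge to $x$ and whose price directions $p^i/\|p^i\|$ converge to some $p$. Each $p^i$ is a positive multiple of a supergradient of $V_u$ at $x^i$. Near $x$, supergradients are bounded and bounded away from zero, and their limits are supergradients at $x$. So $u$ demands $x$ at $p$. By the same argument, so does $v$. Lemma~\ref{lem:demand} shows that $u$ and $v$ are equivalent. The market is identifying and both indices are normalized, so $v=u$. \qed

\begin{thebibliography}{99}

\bibitem[Angoshtari and Zariphopoulou(2026)]{AZ26}
Angoshtari, B. and T. Zariphopoulou (2026): ``On the solvability and regularization of inverse investment problems,'' arXiv:2612.27535.

\bibitem[Angoshtari et al.(2020)]{AZZ20}
Angoshtari, B., T. Zariphopoulou, and X. Y. Zhou (2020): ``Predictable forward performance processes: The binomial case,'' \emph{SIAM Journal on Control and Optimization}, 58.

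\bibitem[Blaschke and Bol(1938)]{BB38}
Blaschke, W. and G. Bol (1938): \emph{Geometrie der Gewebe}, Springer.

\bibitem[Bruschi and Calogero(1990)]{BC90}
Bruschi, M. and F. Calogero (1990): ``General analytic solution of certain functional equations of addition type,'' \emph{SIAM Journal on Mathematical Analysis}, 21.

\bibitem[Buchstaber and Perelomov(1996)]{BP96}
Buchstaber, V. M. and A. M. Perelomov (1996): ``On the functional equation related to the quantum three-body problem,'' \emph{American Mathematical Society Translations, Series 2}, 175.

\bibitem[Chambers et al.(2021)]{CEL21}
Chambers, C. P., F. Echenique, and N. S. Lambert (2021): ``Recovering preferences from finite data,'' \emph{Econometrica}, 89.

\bibitem[Chambers et al.(2023)]{CEL23}
Chambers, C. P., F. Echenique, and N. S. Lambert (2023): ``Recovering utility,'' arXiv:2301.11492.

\bibitem[Cox et al.(2014)]{CHO14}
Cox, A. M. G., D. Hobson, and J. Ob\l\'oj (2014): ``Utility theory front to back: Inferring utility from agents' choices,'' \emph{International Journal of Theoretical and Applied Finance}, 17.

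\bibitem[Dybvig(1982)]{Dybvig82}
Dybvig, P. H. (1982): ``Recovering preferences from preferences over nominal gambles,'' \emph{Journal of Economic Theory}, 28.

\bibitem[Dybvig and Polemarchakis(1981)]{DP81}
Dybvig, P. H. and H. Polemarchakis (1981): ``Recovering cardinal utility,'' \emph{Review of Economic Studies}, 48, 159--166.

\bibitem[Green et al.(1978)]{GLP78}
Green, J., L. Lau, and H. Polemarchakis (1978): ``A theorem on the identifiability of the von Neumann--Morgenstern utility function from asset demands,'' \emph{Economics Letters}, 1, 217--220.

\bibitem[Green et al.(1979)]{GLP79}
Green, J., L. Lau, and H. Polemarchakis (1979): ``Identifiability of the von Neumann--Morgenstern utility function from asset demands,'' in \emph{General Equilibrium, Growth and Trade: Essays in Honor of Lionel McKenzie}, Academic Press.

\bibitem[J\'arai(2005)]{Jarai05}
J\'arai, A. (2005): \emph{Regularity Properties of Functional Equations in Several Variables}, Springer.

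\bibitem[Kahane(1959)]{Kahane59}
Kahane, J.-P. (1959): \emph{Lectures on Mean Periodic Functions}, Tata Institute of Fundamental Research.

\bibitem[K\"ubler et al.(2021)]{KMP21}
K\"ubler, F., R. Malhotra, and H. Polemarchakis (2021): ``Exact inference from finite market data,'' arXiv:2107.07294.

\bibitem[K\"ubler and Polemarchakis(2017)]{KP17}
K\"ubler, F. and H. Polemarchakis (2017): ``The identification of beliefs from asset demand,'' \emph{Econometrica}, 85, 1219--1238.

\bibitem[Mas-Colell(1977)]{MC77}
Mas-Colell, A. (1977): ``The recoverability of consumers' preferences from market demand behavior,'' \emph{Econometrica}, 45, 1409--1430.

\bibitem[Mas-Colell(1978)]{MC78}
Mas-Colell, A. (1978): ``On revealed preference analysis,'' \emph{Review of Economic Studies}, 45, 121--131.

\bibitem[Pinkus(2015)]{Pinkus15}
Pinkus, A. (2015): \emph{Ridge Functions}, Cambridge University Press.

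\bibitem[Pitman and Williams(1967)]{PW67}
Pitman, E. J. G. and E. J. Williams (1967): ``Cauchy-distributed functions of Cauchy variates,'' \emph{Annals of Mathematical Statistics}, 38.

\bibitem[Polemarchakis(1983)]{Pol83}
Polemarchakis, H. (1983): ``Observable probabilistic beliefs,'' \emph{Journal of Mathematical Economics}, 11.

\end{thebibliography}
\end{document}
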